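\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}

\begin{document}

\title[Absolute sequences, Hadamard matrices and AM-spaces]
{Absolute sequences, Hadamard matrices and AM-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Bern\'a, Freeman,
Oikhberg and Taylor that, up to lattice isomorphism, the closed sublattices
of $C(K)$-spaces are exactly the Banach lattices in which all unconditional
basic sequences are absolute. In place of Krivine's theorem and a
localization argument, we apply one inequality for Hadamard matrices twice.
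The proof also shows that it is enough to test the sequences equivalent to
a single disjoint sequence, provided that this sequence is not equivalent
to the $\ell_1$ basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic sequence $(x_k)$ in a Banach space is unconditional when the norms
of the sums $\sum_k\pm a_kx_k$ are dominated by a fixed multiple of
$\|\sum_k a_kx_k\|$. In a Banach lattice one may ask for the same control
of the supremum of these sums, which is $\sum_k|a_kx_k|$. The sequences
satisfying this maximal inequality were named \emph{absolute} by Taylor and
Troitsky \cite{TT19}. They observed that the two notions agree in
AM-spaces, that is, in closed sublattices of $C(K)$-spaces, and asked about
the converse. The answer is the following theorem of Bern\'a, Freeman,
Oikhberg and Taylor.

\begin{theorem}[\cite{BFOT} Theorem 4.21]\label{main}
For a Banach lattice $X$, the two conditions below are equivalent.
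\begin{enumerate}
\item $X$ is lattice isomorphic to an AM-space;
\item Every unconditional basic sequence in $X$ is absolute.
\end{enumerate}
\end{theorem}

The argument for (ii)$\Rightarrow$(i) in \cite{BFOT}, which is the only one
we know of, depends on whether $X$ has an upper $p$-estimate for every
finite $p$. In both cases it uses Krivine's theorem for lattices to find
copies of $\ell_p^n$ or $\ell_\infty^n$. To make infinitely many finite
configurations disjoint from one another, it represents a principal ideal
as $C(K)$ and localizes at a suitable point of $K$. The non-absolute
sequence is then assembled from Rademacher vectors in one case, and from
Hadamard matrices and a lemma of Cartwright and Lotz \cite[Lemma 4]{CL} in
the other.
\medskip

The goal of this note is to prove Theorem~\ref{main} without Krivine's
theorem, upper estimates, localization or the Cartwright--Lotz lemma. We
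start from an \emph{arbitrary} disjoint sequence and perturb it by operators
of small norm. This leads to a more precise statement.

\begin{theorem}\label{one sequence}
Let $X$ be a Banach lattice, and let $(d_k)$ be a normalized disjoint
sequence in $X_+$ which is not equivalent to the canonical basis of
$\ell_1$. If every basic sequence in $X$ equivalent to $(d_k)$ is absolute,
then $X$ is lattice isomorphic to an AM-space.
\end{theorem}

Theorem~\ref{main} follows at once, because $\ell_1$ fails condition (ii).
\medskip

Several ingredients have earlier sources. Hadamard matrices are the
classical way to produce operators with large modulus \cite{Krengel}. Their
use for Theorem~\ref{main} comes from \cite{BFOT}, where the idea is
credited to \cite{APY}. Rademacher vectors, and perturbations of disjoint
vectors by non-regular operators, also appear in \cite[Section 4]{BFOT}.
The principle that regularity of many operators forces an AM- or
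AL-structure is due to Cartwright and Lotz \cite{CL}; see also the survey
\cite{W07}. The estimate \eqref{CS} below does the job of
\cite[Lemma 4]{CL}. What we add is the observation that the Hadamard
inequality, when applied to the sequence $(d_k)$ itself, produces the copies
of $\ell_\infty^n$ that are needed to apply it to all of $X$.

\subsection{Outline of the paper}
Section~\ref{background} fixes notation and states the two textbook facts
about Banach lattices that we use. In Section~\ref{perturb} we turn the
hypothesis of Theorem~\ref{one sequence} into an operator inequality, and
in Section~\ref{hadamard} we evaluate it on Hadamard matrices. Both
theorems are deduced in Section~\ref{proofs}.

\section{Background}\label{background}

Scalars are real, $B_E$ is the closed unit ball of $E$, and $[x_k]$ is the
closed linear span of $(x_k)$. A basic sequence $(x_k)$ in a Banach lattice
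is \emph{absolute} if, for some constant $M$,
\[
\Bignorm{\sum_k|a_kx_k|}\leq M\Bignorm{\sum_k a_kx_k}
\quad\text{for all finitely supported }(a_k).
\]
Both this property and unconditionality are preserved by lattice
isomorphisms. We shall often use that disjoint vectors $f_j\geq0$ satisfy
$|\sum_j b_jf_j|=\sum_j|b_j|f_j$. In particular, a disjoint sequence of
non-zero positive vectors is $1$-unconditional.
\medskip

We quote two standard results, the first of which is also the criterion
used in \cite{BFOT}.
\begin{itemize}
\item \cite[Theorem 2.1.12]{MN} A Banach lattice $X$ is lattice isomorphic
to an AM-space if and only if there is a constant $D$ such that
\begin{equation}\label{AM}
\Bignorm{\sum_{j=1}^N f_j}\leq D\max_j\|f_j\|
\quad\text{for all $N$ and all disjoint $f_1,\dots,f_N\in X_+$.}
\end{equation}
\item \cite[Theorem 26.10]{LZ} Every infinite dimensional Banach lattice
contains an infinite disjoint sequence of non-zero positive vectors.
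\end{itemize}

Finally, a \emph{Hadamard matrix} is a square matrix with entries $\pm1$
and orthogonal rows. There is one of order $N$ whenever $N$ is a power of
$2$, namely a tensor power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\section{One disjoint sequence detects AM-spaces}

Until the end of the proof of Theorem~\ref{one sequence}, we assume that
$X$ and $(d_k)$ satisfy its hypotheses. We put $E=[d_k]$ and write the
elements of $E$ as $x=\sum_k x_kd_k$, so that $|x_k|\leq\|x\|$ for all $k$.

\subsection{Perturbing the sequence}\label{perturb}

\begin{lemma}\label{regular}
There is a constant $C>0$ such that
\[
\Bignorm{\sum_{k\in A}|x_kTd_k|}\leq C\|T\|
\]
for every bounded operator $T:E\to X$, every $x\in B_E$ and every finite
set $A\subseteq\N$.
\end{lemma}

\begin{proof}
For fixed $x$ and $A$, the left-hand side is a continuous seminorm on the
Banach space of bounded operators from $E$ to $X$. By the uniform
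boundedness principle, it suffices to bound it independently of $x$ and $A$
for each fixed $T$. We may assume that $\|T\|\leq\frac12$.
\medskip

Then $y\mapsto y+Ty$ embeds $E$ isomorphically into $X$. Hence the sequence
$u_k=d_k+Td_k$ is equivalent to $(d_k)$, and so it is absolute, say with
constant $M$. Since $|Td_k|\leq|u_k|+d_k$ and $y=\sum_{k\in A}x_kd_k$ lies
in $B_E$, we get
\[
\Bignorm{\sum_{k\in A}|x_kTd_k|}
\leq M\|y+Ty\|+\|y\|\leq\tfrac32M+1.\qedhere
\]
\end{proof}

\subsection{Testing with Hadamard matrices}\label{hadamard}

For a finite non-empty set $A\subseteq\N$, define
\[
d_A=\sum_{k\in A}d_k,\qquad
p(A)=\max_{x\in B_E}\sum_{k\in A}|x_k|,\qquad
q(A)=\max_{x\in B_E}\sum_{k\in A}x_k^2.
\]
The maxima exist, since one need only consider $x$ supported on $A$. The
bound $|x_k|\leq1$ and the choice $x=d_A/\|d_A\|$ give, respectively,
\begin{equation}\label{pq}
q(A)\leq p(A)\qquad\text{and}\qquad \frac{|A|}{p(A)}\leq\|d_A\|.
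\end{equation}

\begin{lemma}\label{key}
Suppose that $N=|A|$ is a power of $2$, and let $C$ be as in
Lemma~\ref{regular}. Then, for all disjoint $f_1,\dots,f_N\in X_+$,
\[
\Bignorm{\sum_{j=1}^N f_j}\leq C^2\,\frac{Nq(A)}{p(A)^2}\,\max_j\|f_j\|.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_jf_j$ and $\mu=\max_j\|f_j\|$. We may assume that $f\neq0$. By
disjointness, $\|\sum_j\pm f_j\|=\|f\|$ for all choices of signs. Thus
every $\varphi\in B_{X^*}$ satisfies
$\sum_j\varphi(f_j)^2\leq\mu\sum_j|\varphi(f_j)|\leq\mu\|f\|$, and the
Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\Bignorm{\sum_j b_jf_j}^2\leq\mu\|f\|\sum_j b_j^2
\quad\text{for all scalars }b_j.
\end{equation}

Take a Hadamard matrix $(h_{kj})$ of order $N$, with rows indexed by
$k\in A$, and define $T:E\to X$ by
\[
Tx=\sum_{j=1}^N\Bigl(\sum_{k\in A}h_{kj}x_k\Bigr)f_j.
\]
As the rows are orthogonal,
$\sum_j(\sum_{k\in A}h_{kj}x_k)^2=N\sum_{k\in A}x_k^2$. So \eqref{CS} gives
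$\|T\|^2\leq\mu\|f\|Nq(A)$. On the other hand, $|Td_k|=f$ for every
$k\in A$, so Lemma~\ref{regular} gives $p(A)\|f\|\leq C\|T\|$. Therefore
\[
p(A)^2\|f\|^2\leq C^2\mu\|f\|Nq(A),
\]
and it remains to divide by $p(A)^2\|f\|$.
\end{proof}

\subsection{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{one sequence}]
Put $\delta=1/(2C^2)$. We first show that there are arbitrarily large
finite sets $B\subseteq\N$ with $\|d_B\|\leq1/\delta$.
\medskip

Let $A=\{1,\dots,N\}$, where $N$ is a power of $2$, and apply
Lemma~\ref{key} with $f_j=d_j$. Together with \eqref{pq}, this gives
\[
\frac{N}{p(A)}\leq\|d_A\|\leq C^2\frac{Nq(A)}{p(A)^2},
\qquad\text{so that}\qquad q(A)\geq2\delta p(A).
\]
Choose $x\in B_E$ attaining $q(A)$, and let
$B=\{k\in A:|x_k|\geq\delta\}$. Then $\delta d_B\leq|x|$, so
$\|d_B\|\leq1/\delta$. Moreover,
\[
2\delta p(A)\leq\sum_{k\in A}x_k^2
\leq|B|+\delta\sum_{k\in A\setminus B}|x_k|\leq|B|+\delta p(A),
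\]
so $|B|\geq\delta p(A)$. Since $(d_k)$ is not equivalent to the $\ell_1$
basis, $p(A)\to\infty$ as $N\to\infty$. This proves the claim.
\medskip

Now let $f_1,\dots,f_N\in X_+$ be any disjoint vectors. After appending
zeros, we may assume that $N$ is a power of $2$. Passing to a subset of one
of the sets just found, we obtain $B$ with $|B|=N$ and
$\|d_B\|\leq1/\delta$. By \eqref{pq},
\[
\frac{Nq(B)}{p(B)^2}\leq\frac{N}{p(B)}\leq\|d_B\|\leq2C^2.
\]
Lemma~\ref{key}, applied with the set $B$, now shows that \eqref{AM} holds
with $D=2C^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii): We recall the argument behind
\cite[Proposition 7.7]{TT19}. We may assume that $X$ is a sublattice of
$C(K)$. Choosing signs at each point of $K$, we see that
\[
\Bignorm{\sum_k|a_kx_k|}
=\max_{\varepsilon_k=\pm1}\Bignorm{\sum_k\varepsilon_ka_kx_k},
\]
so unconditional sequences are absolute.
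\medskip

(ii)$\Rightarrow$(i): If $\dim X<\infty$, then \eqref{AM} holds with
$D=\dim X$, as non-zero disjoint vectors are linearly independent.
Otherwise, take a normalized disjoint sequence $(d_k)$ in $X_+$. Every
sequence equivalent to it is unconditional, and hence absolute. By
Theorem~\ref{one sequence}, we need only check that $(d_k)$ is not
equivalent to the $\ell_1$ basis.
\medskip

If it were, then the sublattice $[d_k]$ would be lattice isomorphic to
$\ell_1$, and hence to
\[
Z=\Bigl(\bigoplus_{n=1}^\infty L_1(\{-1,1\}^n)\Bigr)_{\ell_1},
\]
where each cube carries its uniform probability measure. So $Z$ would
satisfy (ii). Let $r_{n1},\dots,r_{nn}$ be the coordinate functions on the
$n$-th cube. The norm of $\sum_ka_kr_{nk}$ does not depend on the signs of
the $a_k$, and the norm of $Z$ is additive over the summands. Hence the
sequence $(r_{nk})$, ordered lexicographically, is $1$-unconditional. It is
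not absolute, because
\[
\Bignorm{\sum_{k=1}^n|r_{nk}|}_Z=n,
\qquad\text{while}\qquad
\Bignorm{\sum_{k=1}^nr_{nk}}_Z\leq\Bignorm{\sum_{k=1}^nr_{nk}}_{L_2}=\sqrt n.
\]
This is a contradiction.
\end{proof}

\begin{remark}
The $\ell_1$ basis has to be excluded in Theorem~\ref{one sequence}: by the
triangle inequality, a sequence equivalent to it is absolute in any Banach
lattice \cite[Proposition 7.8]{TT19}. Every other semi-normalized basis has
a non-absolute copy in \emph{some} Banach lattice
\cite[Proposition 4.5]{BFOT}. For a disjoint positive sequence in $X$,
Theorem~\ref{one sequence} finds such a copy in $X$ itself, unless $X$ is
lattice isomorphic to an AM-space.
\end{remark}

\begin{remark}
The argument in \cite{BFOT} concatenates finite unconditional sequences
lying in mutually disjoint blocks, and takes the result to be
unconditional. Disjointness alone does not justify this step. For instance,
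let $(y_n)$ and $(z_n)$ be the canonical bases of the two summands of
$\ell_1\oplus_1c_0$, and set $v_n=y_n+z_n$ and $w_n=y_n-z_n$. The pairs
$(v_n,w_n)$ are mutually disjoint and each of them is $1$-unconditional,
yet
\[
\Bignorm{\sum_{n=1}^m(v_n+w_n)}=2m
\qquad\text{and}\qquad
\Bignorm{\sum_{n=1}^m(v_n-w_n)}=2.
\]
The proof above avoids this issue. Its only concatenation takes place in an
$\ell_1$-sum, and the perturbed sequences are unconditional because they
are equivalent to $(d_k)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{APY}
Yu.~A. Abramovich, E.~D. Positselskii and L.~P. Yanovskii,
\emph{On some parameters associated with normed lattices and on series
characterisation of M-spaces}, Studia Math. \textbf{63} (1978), 1--8.

\bibitem{BFOT}
P.~M. Bern\'a, D.~Freeman, T.~Oikhberg and M.~A. Taylor,
\emph{Maximal inequalities, frames and greedy algorithms},
arXiv:2601.01047 (2026).

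\bibitem{CL}
D.~I. Cartwright and H.~P. Lotz,
\emph{Some characterizations of AM- and AL-spaces},
Math. Z. \textbf{142} (1975), 97--103.

\bibitem{Krengel}
U.~Krengel, \emph{Remark on the modulus of compact operators},
Bull. Amer. Math. Soc. \textbf{72} (1966), 132--133.

\bibitem{LZ}
W.~A.~J. Luxemburg and A.~C. Zaanen, \emph{Riesz Spaces, Vol.~I},
North-Holland, Amsterdam, 1971.

\bibitem{MN}
P.~Meyer-Nieberg, \emph{Banach Lattices}, Springer, Berlin, 1991.

\bibitem{TT19}
M.~A. Taylor and V.~G. Troitsky,
\emph{Bibasic sequences in Banach lattices},
J. Funct. Anal. \textbf{278} (2020), 108448; arXiv:1907.07589.

\bibitem{W07}
A.~W. Wickstead, \emph{Regular operators between Banach lattices}, in:
Positivity, Trends Math., Birkh\"auser, Basel, 2007, 255--279.

\end{thebibliography}

\end{document}
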